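\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Minimal regularity for the logarithmic Schr\"odinger equation]{The minimal regularity for the logarithmic Schr\"odinger equation}
\author{Claude}
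\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the threshold for the logarithmic Schr\"odinger equation on $\R^d$ lies half a derivative below $L^2$. For $0<s<1/2$, every datum in $H^{-s}+\jp{x}^sL^2$ has a global solution. It depends H\"older continuously on the datum and is unique among all distributional solutions with $\jp{x}^{-s}u\in L^2_{t,x}$. For $s>1/2$ the flow has no continuous extension to $H^{-s}$, and when $d\ge3$ uniqueness itself fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
i\pt_tu+\Delta u+g(u)=0,\quad u(0)=u_0,\qquad g(u)=\lambda u\log(|u|^2),
\end{equation}
on $\R^d$, with $d\ge1$ and $\lambda\in\R\setminus\{0\}$. The equation goes back to \cite{BM76}. Its Cauchy theory was begun by Cazenave and Haraux \cite{CH80} and developed in \cite{CG18,HO,CHO24}, among other works.

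Since $|g(u)|\lesssim1+|u|^{3/2}$, the equation makes sense for every locally square integrable function of $(t,x)$.

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a function $u\in L^2_{\rm loc}([0,T]\times\R^d)$ satisfying the differential equation in \eqref{NLS} in $\cD'((0,T)\times\R^d)$. By the equation, $u$ has a representative which is continuous in $t$ with values in $\cD'(\R^d)$. This defines $u(0)$.
\end{definition}

Although $g$ is not locally Lipschitz, it satisfies
\begin{equation}\label{CH}
\bigl|\Im\bigl[(\overline{a-b})(g(a)-g(b))\bigr]\bigr|\le2|\lambda||a-b|^2,\qquad a,b\in\C,
\end{equation}
see \cite{CH80}. This inequality leads to the following existence result.

\begin{theorem}[\cite{CHO24}]\label{thm:CHO}
To each $u_0\in L^2(\R^d)$ one can assign a weak solution $u\in C(\R,L^2)$ of \eqref{NLS} in such a way that $\|u(t)-v(t)\|_{L^2}\le e^{2|\lambda t|}\|u_0-v_0\|_{L^2}$ for any two of these solutions.
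\end{theorem}

Uniqueness was proved in $L^\infty_tH^1$ in \cite{CH80}. Hayashi \cite{H25} lowered this to $L^\infty_tH^s$, $s>0$, by bringing local smoothing into the problem. The class $L^\infty_tL^2(\R^d)$ is left open there; see \cite[Remark 2.7]{H25} and \cite[Remark 9.3.7]{C03}. Related work treats power perturbations in $H^1$ \cite{H25,B26} and finite energy solutions with $|u|\to1$ at infinity \cite{CF}.

Behind these results is a question asked by Carles, Hayashi and Ozawa \cite{CHO24}: what is the least regularity at which \eqref{NLS} has a reasonable notion of solution? As they point out, Galilean invariance suggests $L^2$, yet some completely integrable equations are well-posed below such barriers. For example, the cubic equation on $\R$ is well-posed in $H^{-s}$ for $s<1/2$ \cite{HKV}.

\subsection{Main results}
We show that the threshold for \eqref{NLS} is $-1/2$ in every dimension. For $\sigma\in\R$ and $s>0$, set
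\[
L^2_\sigma=\jp{x}^{-\sigma}L^2,\qquad \cH^{s}=H^s\cap L^2_s,\qquad \cH^{-s}=(\cH^s)'=H^{-s}+L^2_{-s},
\]
\[
Y^s_T=L^2((0,T),L^2_{-s}),\qquad \|u\|_{s,T}=\|u\|_{L^\infty_T\cH^{-s}}+\|u\|_{Y^s_T}.
\]

\begin{theorem}\label{thm:WP}
Let $d\ge1$, $0<s<1/2$ and $T>0$.
\begin{enumerate}
\item[(i)] For every $u_0\in\cH^{-s}$, \eqref{NLS} has exactly one weak solution in $Y^s_T$. It belongs to $C([0,T],\cH^{-s})$, and $\|u\|_{s,T}\le Ce^{CT}\|u_0\|_{\cH^{-s}}$ with $C=C(d,s,\lambda)$.
\item[(ii)] There are $C_T>0$ and $\theta_T\in(0,1)$ such that any two of these solutions satisfy
\[
\|u-v\|_{s,T}\le C_T\bigl(\|u_0\|_{\cH^{-s}}+\|v_0\|_{\cH^{-s}}\bigr)^{1-\theta_T}\|u_0-v_0\|_{\cH^{-s}}^{\theta_T}.
\]
\item[(iii)] Conversely, every weak solution in $Y^s_T$ has $u(0)\in\cH^{-s}$.
\end{enumerate}
\end{theorem}

Thus $u\mapsto u(0)$ is a bijection from the weak solutions in $Y^s_T$ onto $\cH^{-s}$. Negative times are covered by the symmetry $u(t)\mapsto\overline{u(-t)}$. The inequalities of Sobolev and H\"older give the following consequence.

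\begin{corollary}
If $\frac{2d}{d+1}<p<\frac{2d}{d-1}$, every $u_0\in L^p(\R^d)$ has a global weak solution. If $2\le p<\frac{2d}{d-1}$, weak solutions in $L^2((0,T),L^p)$ are determined by their initial data. In particular this holds in $L^\infty((0,T),L^2)$.
\end{corollary}

The next two theorems show that $1/2$ is optimal, first for continuity and then for uniqueness.

\begin{theorem}\label{thm:disc}
Let $d\ge1$, $T>0$ and $u_0\in L^2$. There are $u_{0,N}\in L^2$ such that $u_{0,N}\to u_0$ in $H^{-s}$ for every $s>1/2$, while the corresponding solutions tend to $0$ in $\cD'((0,T)\times\R^d)$. Hence, for $s>1/2$, the flow has no continuous extension from $H^{-s}$ to $\cD'$.
\end{theorem}

\begin{theorem}\label{thm:NU}
Let $d\ge3$ and $T>0$. There is a continuous function $u_0$, tending to zero at infinity and belonging to $H^{-s}$ for all $s>1/2$, for which \eqref{NLS} has two different weak solutions in
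\[
\bigcap_{s>1/2}\bigl(Y^s_T\cap L^\infty((0,T),H^{-s})\bigr).
\]
\end{theorem}

So for $d\ge3$ the condition $\int_0^T\!\int_{|x|<R}|u|^2=O(R^{a})$ guarantees uniqueness if $a<1$, and does not if $a>1$. In contrast, tempered solutions of the linear equation are always unique. We do not settle the endpoint $s=1/2$, nor uniqueness above the threshold when $d\le2$. We also do not claim that the subspace $H^{-s}$ of $\cH^{-s}$ is invariant.

The proof of Theorem \ref{thm:WP} does not use \eqref{CH} to compare solutions. It uses two other properties of $g$.
\begin{itemize}
\item The function $g$ is almost additive, as in Kalton and Peck \cite{KP79}. Hence a difference of solutions solves the same nonlinear equation with a controlled force.
\item A frequency projection of $g(u)$ is a \emph{real} multiple of the projection of $u$, up to an error with no logarithmic loss. This is an elementary case of the commutator phenomenon of Rochberg and Weiss \cite{RW83}.
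\end{itemize}
A real potential does not appear in the local mass identity. We can therefore prove a smoothing estimate of Kato type \cite{K83,CS88} directly for the nonlinear equation. As in \cite{H25}, the last step is a limiting argument of Yudovich type \cite{Y63}.

For Theorem \ref{thm:NU} we build an infinite chain of ever faster beams, each of which deflects the previous one. The datum is even in some of the variables, but the solution loses this symmetry. The picture recalls non-uniqueness for infinite chains of oscillators, cf.\ \cite{LLL77}. It differs from the construction of Christ \cite{Ch05} for periodic equations, where the nonlinearity is understood in a generalized sense.

\subsection{Organization of the paper}
Theorem \ref{thm:WP} is proved in Section \ref{sec:2}. Section \ref{sec:3} collects facts about Gaussians and contains the proof of Theorem \ref{thm:disc}. Theorem \ref{thm:NU} is proved in Section \ref{sec:4}.

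\subsection*{Notation}
We write $L^p_TX=L^p((0,T),X)$, $D=-i\nabla$, $B_R=\{|x|<R\}$, and
\[
\cE(u)=i\pt_tu+\Delta u+g(u),\qquad \Phi[F](t)=\int_0^te^{i(t-t')\Delta}F(t')\,dt'.
\]
An unlabelled norm is that of $L^2$ in space. The spectrum of a function is the support of its Fourier transform. Implicit constants may depend on $d,s,\lambda$.

\section{Well-posedness below $L^2$}\label{sec:2}

\subsection{Preliminaries}
For $1\le n\le\infty$ let $\ell_n(r)=\max(-n,\min(n,\log r))$ and $g_n(a)=2\lambda a\,\ell_n(|a|)$, so that $g_\infty=g$. If $|b|\le|a|$, then $|b|\,|\ell_n(|a|)-\ell_n(|b|)|\le|b|\log(|a|/|b|)\le|a-b|$. Therefore
\begin{equation}\label{basic}
\bigl|g_n(a)-g_n(b)-2\lambda(a-b)\,\ell_n(\max(|a|,|b|))\bigr|\le2|\lambda||a-b|
\end{equation}
for all $a,b\in\C$. Put
\[
Q(a,b)=g(a+b)-g(a)-g(b).
\]
For $|b|\le|a|$, \eqref{basic} gives $|Q(a,b)|\lesssim|b|(1+\log(|a|/|b|))$. By symmetry we obtain, for all $a,b\in\C$ and $\Lambda\ge1$,
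\begin{equation}\label{Q}
|Q(a,b)|\lesssim\sqrt{|a||b|},\qquad |Q(a,b)|\lesssim\Lambda|b|+e^{-\Lambda}|a|.
\end{equation}

In this section $0<s<1/2$, and $M,R$ range over $\{1,2,4,\dots\}$. Let $\rho_M=\jp{x/M}^{-2}$. Summing geometric series, we have
\begin{equation}\label{dyadic}
\sum_MM^{-2s}\|\rho_Mf\|^2\sim\|f\|_{L^2_{-s}}^2\sim\sum_RR^{-2s}\|f\|_{L^2(B_R)}^2.
\end{equation}
For a Schwartz function $k$ and $N\ge1$, write $k_N=N^dk(N\cdot)$. Since $\rho_M(x)\lesssim\jp{N(x-y)}^2\rho_M(y)$, Young's inequality in $L^{2/p}$ gives
\begin{equation}\label{young}
\bigl\|\rho_M(|k_N|*|f|^p)^{1/p}\bigr\|\lesssim_k\|\rho_Mf\|,\qquad1\le p\le2,
\end{equation}
uniformly in $M$ and $N$.

Fix $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$, and let $S_N=\psi(D/N)$. Fix also a real $\eta\in\mathcal S(\R)$ with spectrum in $[-\frac1{16d},\frac1{16d}]$, such that $\eta(0)=1$ and $\eta\ge1/2$ on $[-1,1]$. Let $\chi_M(x)=\prod_j\eta(x_j/M)$. For $\Lambda\ge2$ we use the norm
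\[
[f]_\Lambda=\Bigl(\sum_MM^{-2s}\|\rho_MS_{\Lambda M}f\|^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:norm}
For $f\in\mathcal S'$ and $\Lambda\ge2$, we have $\|f\|_{\cH^{-s}}\lesssim[f]_\Lambda\lesssim\Lambda^s\|f\|_{\cH^{-s}}$.
\end{lemma}

\begin{proof}
The upper bound follows from Plancherel's theorem when $f\in H^{-s}$, and from \eqref{dyadic} and \eqref{young} when $f\in L^2_{-s}$.

For the lower bound, $S_M=S_MS_{\Lambda M}$ and \eqref{young} give $\sum M^{-2s}\|\rho_MS_Mf\|^2\lesssim[f]_\Lambda^2$. Since $\chi_MS_Mf\to f$ in $\mathcal S'$,
\[
f=\chi_1S_1f+\sum_{M\ge2}\chi_M(S_M-S_{M/2})f+\sum_{M\ge2}(\chi_M-\chi_{M/2})S_{M/2}f.
\]
The terms of the first sum have spectrum in $|\xi|\sim M$. So this sum, and also $\chi_1S_1f$, have $H^{-s}$ norm $\lesssim[f]_\Lambda$. Next,
\[
|\chi_M-\chi_{M/2}|\lesssim\rho_M\min(\jp x/M,M/\jp x).
\]
By the Cauchy--Schwarz inequality, the squared modulus of the second sum is $\lesssim\jp x^{2s}\sum M^{-2s}\rho_M^2|S_{M/2}f|^2$. Hence its $L^2_{-s}$ norm is $\lesssim[f]_\Lambda$.
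\end{proof}

\subsection{Localization argument}

\begin{lemma}\label{lem:comm}
Let $f\in L^2_{-s}$, $v=k_N*f$ and $m=(|k_N|*|f|^{3/2})^{2/3}$. Then, pointwise,
\[
\bigl|\Im\bigl(\bar v\,(k_N*g(f))\bigr)\bigr|\lesssim_k|v|\,m.
\]
\end{lemma}

\begin{proof}
If $m(x)=0$, then $v(x)=0$. Otherwise we use $r|\log r|\lesssim1+r^{3/2}$ to get
\begin{align*}
|k_N*g(f)(x)-2\lambda v(x)\log m(x)|
&\lesssim\int|k_N(x-y)||f(y)|\Bigl|\log\frac{|f(y)|}{m(x)}\Bigr|dy\\
&\lesssim\int|k_N(x-y)|\Bigl(m(x)+\frac{|f(y)|^{3/2}}{m(x)^{1/2}}\Bigr)dy\lesssim m(x).
\end{align*}
It remains to note that $|v|^2\log m$ is real.
\end{proof}

The following is our main estimate. It assumes no regularity of $u$.

\begin{lemma}[Nonlinear smoothing]\label{lem:main}
Let $\Lambda\ge2$ and $0<\tau\le1/\Lambda$. Suppose that $u,F\in Y^s_\tau$, that $\cE(u)=F$ in $\cD'$, and that $u(0)\in\cH^{-s}$. Then
\[
\sup_{0\le t\le\tau}[u(t)]_\Lambda+\Lambda^{1/2}\|u\|_{Y^s_\tau}
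\lesssim[u(0)]_\Lambda+\int_0^\tau\bigl(\Lambda\|u\|_{L^2_{-s}}+\|F\|_{L^2_{-s}}\bigr)dt,
\]
with a constant independent of $\Lambda$ and $\tau$.
\end{lemma}

\begin{proof}
Set
\[
e_M(t)=\Lambda\|\rho_Mu(t)\|+\|\rho_MF(t)\|,\qquad
\mu_M=\|\rho_{2M}S_{2\Lambda M}u(0)\|+\int_0^\tau e_M\,dt.
\]
By \eqref{dyadic} and Minkowski's inequality, $(\sum M^{-2s}\mu_M^2)^{1/2}$ is bounded by a multiple of the right side of the asserted estimate.

\emph{Step 1: the mass identity.} Let $N=\Lambda M$ and $v=k_N*u$, where $\hat k\in C_c^\infty(B_2)$. Both $u$ and $g(u)$ are integrable on $(0,\tau)\times\R^d$ against a negative power of $\jp x$. So the equation may be convolved with $k_N$. The function $v$ is smooth in $x$ and absolutely continuous in $t$, and
\[
\pt_t|v|^2+2\nabla\cdot\Im(\bar v\nabla v)=2\Im\bigl(\bar v\,k_N*(F-g(u))\bigr).
\]
By \eqref{young}, we have $\|\rho_M\nabla v\|\lesssim Me_M$ and $\|\rho_Mv(0)\|\lesssim\mu_M$. Let $\phi$ be a real $C^1$ function with $|\phi|+|\nabla\phi|\lesssim\rho_M^2$. Lemma \ref{lem:comm} and \eqref{young} give
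\begin{equation}\label{mass}
\frac d{dt}\int\phi|v|^2=2\int\nabla\phi\cdot\Im(\bar v\nabla v)+O\bigl(\|\rho_Mv\|e_M\bigr).
\end{equation}
To justify this, integrate in time with a compactly supported cutoff of $\phi$, and then remove the cutoff. This is allowed because $\|\rho_Mv\|e_M\in L^1(0,\tau)$.

Take $\phi=\rho_M^2$. Since $|\nabla\phi|\lesssim\rho_M^2/M$, we obtain $|\frac d{dt}\|\rho_Mv\|^2|\lesssim\|\rho_Mv\|e_M$, and so
\begin{equation}\label{energy}
\sup_{0\le t\le\tau}\|\rho_Mv(t)\|\lesssim\mu_M.
\end{equation}
With $v=S_Nu$, this proves the bound for $[u(t)]_\Lambda$.

\emph{Step 2: the flux.} By a partition of unity, $(S_N-S_{N/2})u$ is a sum of $2d$ functions $v$ as in Step 1. Each has spectrum in a half-space $\pm\xi_j\ge N/(4\sqrt d)$. Consider one of them, with the sign $+$ for definiteness. For $R\le M$ put
\[
\phi=\chi_M^2\int_0^{x_j/R}\eta(r)^2dr,\qquad \tilde v=\eta(x_j/R)\chi_Mv.
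\]
The spectrum of $\tilde v$ lies in $\xi_j\ge N/(8\sqrt d)$. Since $\eta$ is real,
\[
\int\nabla\phi\cdot\Im(\bar v\nabla v)=\frac1R\Im\int\overline{\tilde v}\,\pt_j\tilde v+O\bigl(\|\rho_Mv\|e_M\bigr),\qquad
\Im\int\overline{\tilde v}\,\pt_j\tilde v\ge\frac{N}{8\sqrt d}\|\tilde v\|^2.
\]
Integrating \eqref{mass} and using \eqref{energy}, we get $\frac NR\int_0^\tau\|\tilde v\|^2dt\lesssim\mu_M^2$. As $|\tilde v|\gtrsim|v|$ on $B_R$, it follows that
\[
\Lambda^{1/2}\|(S_{\Lambda M}-S_{\Lambda M/2})u\|_{L^2((0,\tau)\times B_R)}\lesssim(R/M)^{1/2}\mu_M.
\]

\emph{Step 3: summation.} By \eqref{energy} and $\Lambda\tau\le1$, we also have $\Lambda^{1/2}\|S_{\Lambda R}u\|_{L^2((0,\tau)\times B_R)}\lesssim\mu_R$. Adding the pieces with $M>R$ gives
\[
\Lambda^{1/2}R^{-s}\|u\|_{L^2((0,\tau)\times B_R)}\lesssim\sum_{M\ge R}(R/M)^{1/2-s}M^{-s}\mu_M.
\]
Because $s<1/2$, Young's inequality in $\ell^2$ and \eqref{dyadic} finish the proof.
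\end{proof}

\subsection{Proof of well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:WP}]
Let $u,v\in Y^s_T$ be weak solutions with data in $\cH^{-s}$, and let $w=u-v$. Then $\cE(w)=-Q(v,w)$. By \eqref{Q}, this force is $O(\Lambda|w|+e^{-\Lambda}|v|)$.

Apply Lemma \ref{lem:main} on an interval $J=[t_0,t_1]$ of length at most $\kappa/\Lambda$, where $\kappa\le1$. We have
\[
\Lambda\int_J\|w\|_{L^2_{-s}}dt\le\kappa^{1/2}\Lambda^{1/2}\|w\|_{L^2(J,L^2_{-s})}<\infty.
\]
For small $\kappa=\kappa(d,s,\lambda)$ this term is absorbed on the left, and we obtain
\[
\sup_J[w]_\Lambda+\|w\|_{L^2(J,L^2_{-s})}\le C_0\bigl([w(t_0)]_\Lambda+e^{-\Lambda}\|v\|_{Y^s_T}\bigr).
\]
Iterate over at most $1+\Lambda T/\kappa$ consecutive intervals and use Lemma \ref{lem:norm}. For every $\Lambda\ge2$ this gives
\begin{equation}\label{stab}
\|u-v\|_{s,T}\le C_1e^{C_1\Lambda T}\bigl(\Lambda^s\|u_0-v_0\|_{\cH^{-s}}+e^{-\Lambda}\|v\|_{Y^s_T}\bigr).
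\end{equation}
The choice $v=0$, $\Lambda=2$ gives the bound in (i).

Now let $T\le T_0:=1/(4C_1)$, $\delta=\|u_0-v_0\|_{\cH^{-s}}$ and $K=\|u_0\|_{\cH^{-s}}+\|v_0\|_{\cH^{-s}}$. Then \eqref{stab} yields
\[
\|u-v\|_{s,T}\lesssim e^{\Lambda/2}\delta+e^{-\Lambda/2}K.
\]
Take $\Lambda=2+\log(K/\delta)$, or let $\Lambda\to\infty$ if $\delta=0$. We get $\|u-v\|_{s,T}\lesssim(K\delta)^{1/2}$. Repeating this on intervals of length $T_0$ proves (ii), and with it uniqueness.

For existence, approximate $u_0$ in $\cH^{-s}$ by data in $L^2$. By (ii), the solutions given by Theorem \ref{thm:CHO} form a Cauchy sequence in $C([0,T],\cH^{-s})\cap Y^s_T$. Convergence in $L^2_{\rm loc}$ implies convergence of the nonlinear terms in $L^1_{\rm loc}$. So the limit is a weak solution with datum $u_0$.

Finally, a weak solution in $Y^s_T$ satisfies $u(t_0)\in L^2_{-s}\subset\cH^{-s}$ for some $t_0>0$. Applying (i) to $\overline{u(t_0-t)}$ proves (iii).
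\end{proof}

\begin{remark}
The argument also applies to $\lambda=0$. It gives the linear estimate
\begin{equation}\label{linear}
\|e^{\pm it\Delta}f\|_{Y^s_T}\lesssim_T\|f\|_{\cH^{-s}},\qquad0<s<1/2,
\end{equation}
which is needed in Section \ref{sec:4}.
\end{remark}

\section{Gaussians and discontinuity of the flow}\label{sec:3}

From now on $T>0$ is fixed, and constants may depend on it.

\subsection{Gaussians}
It is known since \cite{BM76} that the equation preserves Gaussians and tensor products. The latter follows from $g(ab)=ag(b)+bg(a)$. The equation is also invariant under translations, Galilean boosts, and $u\mapsto ce^{i\lambda t\log c^2}u$ for $c>0$.

By a \emph{Gaussian} we mean a function $\gamma=\exp(-\alpha|z|^2+\beta\cdot z+\nu)$ of $z\in\R^m$, with complex coefficients depending on $t$ and with $\Re\alpha>0$. If $\tilde\gamma$ is another Gaussian, the equation
\begin{equation}\label{driven}
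i\pt_t\gamma+\Delta\gamma+\lambda\gamma\log(|\tilde\gamma|^2)=0
\end{equation}
is equivalent to
\[
i\dot\alpha=4\alpha^2-2\lambda\Re\tilde\alpha,\quad
i\dot\beta=4\alpha\beta-2\lambda\Re\tilde\beta,\quad
i\dot\nu=2m\alpha-\beta\cdot\beta-2\lambda\Re\tilde\nu.
\]

Take $\tilde\gamma=\gamma$ and $\gamma(0)=e^{-\sigma|z|^2}$, with $\sigma>0$ small. Gronwall's lemma shows that the solution exists on $[0,T]$, with $\beta=0$ and $\alpha=O(\sigma)$. Moreover $\Re\dot\alpha=8\Re\alpha\Im\alpha$ and $\Re\dot\nu=2m\Im\alpha$. So this solution, denoted by $\Gamma^\sigma$, satisfies
\begin{equation}\label{wide}
|\Gamma^\sigma(t,z)|=(1+O(\sigma))e^{-\kappa_\sigma(t)|z|^2},\qquad\kappa_\sigma=\sigma(1+O(\sigma)).
\end{equation}
By the symmetries, for any affine $q:\R\to\R^m$ there is a Gaussian solution on $[0,T]$ with unit $L^2$ norm whose modulus has the form $c(t)e^{-\kappa_\sigma(t)|z-q(t)|^2}$.

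The next lemma says that a wide Gaussian can steer an even Gaussian to a prescribed one.

\begin{lemma}\label{lem:steer}
Let $\Gamma$ be a Gaussian solution on $[0,T]$ with unit norm, and let $0<t_*<T$. There are a Gaussian solution $\tilde\Gamma$ on $[0,T]$ and a Gaussian $\gamma$, both with unit norm, such that:
\begin{enumerate}
\item[(i)] $\gamma=\Gamma$ on $[t_*,T]$, and $\gamma$ solves \eqref{driven} on $[0,t_*]$ with $\tilde\gamma=\tilde\Gamma$;
\item[(ii)] $\gamma(0)$ is even, and $|\gamma|\le C|\tilde\Gamma|$ on $[0,t_*]\times\R^m$ for some $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\tilde\Gamma$ as above, with parameters $\sigma$ and $q$. Solve \eqref{driven} backward from $\gamma(t_*)=\Gamma(t_*)$. The norm is conserved because the potential is real.

The coefficient $\alpha$ does not depend on $q$. As $\sigma\to0$, it converges uniformly on $[0,t_*]$ to a solution $\alpha_0/(1+4it\alpha_0)$ of $i\dot\alpha=4\alpha^2$, where $\Re\alpha_0>0$. Thus $\Re\alpha>2\kappa_\sigma$ for small $\sigma$. This gives $|\gamma|\le C|\tilde\Gamma|$ for any fixed $q$.

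Let $\mu(t)=\exp(4i\int_0^t\alpha)$. Since $\Re\tilde\beta=2\kappa_\sigma q$, we have $\beta(0)=0$ exactly when
\[
\mu(t_*)\beta(t_*)=4i\lambda\int_0^{t_*}\mu\kappa_\sigma q\,dt.
\]
As $\sigma\to0$, the real-linear map $q\mapsto\sigma^{-1}\int_0^{t_*}\mu\kappa_\sigma q\,dt$ converges to
\[
q\mapsto\int_0^{t_*}q\,dt+4i\alpha_0\int_0^{t_*}tq\,dt.
\]
This is an isomorphism from the affine maps onto $\C^m$, because $i\alpha_0\notin\R$ and the two moments determine $q$. So for small $\sigma$ we can choose $q$ with $\beta(0)=0$.
\end{proof}

\subsection{Proof of discontinuity}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Write $x=(x_1,x')$, fix a small $\sigma$, and let $A=\log N$. Consider the solution
\[
w_N=Ae^{i\lambda t\log A^2}e^{i(Nx_1-N^2t)}\,\Gamma^{N^{-2}}(t,x_1-2Nt)\,\Gamma^\sigma(t,x'),
\]
where the last factor is omitted if $d=1$. We have $\|w_N(0)\|\lesssim AN^{1/2}$. An integration by parts in $x_1$ gives $\|w_N(0)\|_{H^{-1}}\lesssim AN^{-1/2}$. Hence $w_N(0)\to0$ in $H^{-s}$ for every $s>1/2$. The same integration by parts shows that $w_N\to0$ in $\cD'$. By \eqref{wide}, $|w_N|\sim A$ on each compact subset of $[0,T]\times\R^d$.

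Let $u_N$ be the solution with datum $u_{0,N}=u_0+w_N(0)$. By Theorem \ref{thm:CHO} and uniqueness, $v_N=u_N-w_N$ is bounded in $L^\infty_TL^2$. On compact sets,
\[
\log\max(|w_N|,|u_N|)=\log A+O(1+|v_N|).
\]
So \eqref{basic} gives, on compact sets,
\[
2\lambda(\log A)\,v_N=-(i\pt_t+\Delta)v_N+O(|v_N|+|v_N|^2).
\]
The right side is bounded in $\cD'$, and $\log A\to\infty$. Thus $v_N\to0$, and so $u_N\to0$, in $\cD'$.
\end{proof}

\section{Non-uniqueness above the threshold}\label{sec:4}

\subsection{Preliminaries}
The mean effect on $u\in\C$ of a rapidly oscillating wave of amplitude $a\ge0$ is described by
\[
G(u,a)=\frac1{2\pi}\int_0^{2\pi}g(u+ae^{i\theta})\,d\theta-g(u)=\frac1{2\pi}\int_0^{2\pi}Q(u,ae^{i\theta})\,d\theta.
\]

\begin{lemma}\label{lem:G}
The function $G$ is continuous and $|G(u,a)|\lesssim\sqrt{|u|a}$. If $|v|\le a$ and $a>0$, then
\begin{gather}
g(v)+G(v,a)=\lambda v(\log a^2+1),\label{mean}\\
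|G(u+v,a)-G(v,a)|\lesssim\sqrt{|u|a}\quad\text{for all }u\in\C.\label{Gdiff}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Q}. For $|v|<a$ and $w=ae^{i\theta}$, expand
\[
g(v+w)=\lambda(v+w)\bigl(\log a^2+\log(1+v/w)+\log(1+\bar v/\bar w)\bigr)
\]
in powers of $e^{i\theta}$. The constant term is $\lambda v(\log a^2+1)$, and the case $|v|=a$ follows by continuity.

The functions $Q$ and $G$ are positively homogeneous of degree one, so we may assume $a=1$ in \eqref{Gdiff}. For $|u|\le1$ use the local H\"older continuity of $g$. For $|u|\ge1$ use the first bound.
\end{proof}

We say that a distribution $F$ on $(0,T)\times\R^d$ is \emph{$\eps$-small} if
\[
F=E-(i\pt_t+\Delta)Z,\qquad \|E\|_{L^1_TL^2}+\|Z\|_{C([0,T],\cH^{1/8})}\le\eps,\qquad Z(0)=0.
\]
The next lemma shows that oscillating errors are small in this sense. The one after it shows that small errors can be removed.

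\begin{lemma}\label{lem:osc}
Suppose that $F_N\to0$ in $\cD'$ and $|F_N|\le m$ for a fixed $m\in L^2((0,T)\times\R^d)$. Then, for any $\eps>0$, $F_N$ is $\eps$-small for all large $N$.
\end{lemma}

\begin{proof}
Choose $R$ so that $E=F_N\one_{|x|>R}$ has $L^1_TL^2$ norm at most $\eps/2$ for all $N$. Let $Z_N=i\Phi[F_N\one_{|x|\le R}]$. By the dual of \eqref{linear}, $Z_N$ is bounded in $L^\infty_T\cH^{1/4}$. Also $\pt_tZ_N$ is bounded in $L^2_TH^{-2}$. The embedding $\cH^{1/4}\subset\cH^{1/8}$ is compact, so $(Z_N)$ is precompact in $C([0,T],\cH^{1/8})$ by \cite[Corollary 4]{S87}. Its only possible limit is $0$, because $F_N\rightharpoonup0$ in $L^2$.
\end{proof}

\begin{lemma}\label{lem:correct}
Suppose that $\|U\|_{Y^1_T}\le K$ and that $\cE(U)$ is $\eps$-small, with $\eps\le1$. Then there is a weak solution $u$ with $u(0)=U(0)$ and $\|u-U\|_{L^\infty_TL^2}\le C(K)\eps^{1/2}$.
\end{lemma}

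\begin{proof}
By the inequalities of Sobolev and H\"older, we can fix $\delta\in(0,1/4)$ so small that
\begin{equation}\label{emb}
\|\phi\|_{L^p}\lesssim\|\phi\|_{\cH^{1/8}}\quad(|p-2|\le4\delta),\qquad
\bigl\||f|^\delta\phi\bigr\|\lesssim\|f\|_{L^2_{-1}}^\delta\|\phi\|_{\cH^{1/8}}.
\end{equation}
For the second bound, note that $\||f|^\delta\phi\|\le\|f\|^\delta_{L^2_{-1}}\|\jp x^\delta\phi\|_{L^{2/(1-\delta)}}$. By \eqref{basic}, uniformly in $n\le\infty$,
\begin{equation}\label{pw}
|g_n(a+b)-g_n(a)|\lesssim|b|^{1-\delta}+|b|^{1+\delta}+|a|^\delta|b|.
\end{equation}
Let $E,Z$ be as in the definition of smallness, and put $W=U+Z$. Then $E':=\cE(W)=E+g(U+Z)-g(U)$. By \eqref{emb} and \eqref{pw}, $\|E'\|_{L^1_TL^2}\le C(K)\eps^{1/2}$.

For finite $n$ the function $g_n$ is globally Lipschitz. So the problem
\[
(i\pt_t+\Delta)w_n=F_n:=g_n(W)-g_n(W+w_n)-E',\qquad w_n(0)=0,
\]
has a solution in $C([0,T],L^2)$. By \eqref{basic}, $g_n$ satisfies \eqref{CH}. Therefore
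\[
\|w_n\|_{L^\infty_TL^2}\le e^{2|\lambda|T}\|E'\|_{L^1_TL^2}.
\]
Pairing \eqref{pw} with $\phi\in\cH^{1/8}$ and using \eqref{emb}, we see that $F_n$ is bounded in $L^1_T\cH^{-1/8}$.

We claim that $(w_n)$ is precompact in $L^2_{\rm loc}([0,T]\times\R^d)$. By compactness of the embedding, $1-S_N$ tends to zero in norm as an operator from $\cH^{1/4}$ to $\cH^{1/8}$. The same then holds from $\cH^{-1/8}$ to $\cH^{-1/4}$. By \eqref{linear} and Minkowski's inequality,
\[
\sup_n\|(1-S_N)w_n\|_{Y^{1/4}_T}\lesssim\sup_n\|(1-S_N)F_n\|_{L^1_T\cH^{-1/4}}\to0\quad\text{as }N\to\infty.
\]
For fixed $N$, $S_Nw_n$ is bounded in $L^\infty_TH^1$ and its time derivative is bounded in $L^1_TL^2_{\rm loc}$. So $(S_Nw_n)_n$ is precompact in $L^2_{\rm loc}$ by \cite[Corollary 4]{S87}. This proves the claim.

Let $w$ be a limit point of $(w_n)$. Since $|g_n(a)|\lesssim1+|a|^{3/2}$, the nonlinear terms converge in $L^1_{\rm loc}$. Passing to the limit in the time-integrated equation, we find that $u=W+w$ is a weak solution with $u(0)=U(0)$. It satisfies the stated bound.
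\end{proof}

\subsection{Focusing beams}
We construct a wave in the plane whose amplitude is of order one near a focus, but only $O(N^{-1/2})$ at earlier times.

Fix $c\in\R^2$ and $t_*\in(0,T)$. We use signed polar coordinates $y=c+r\omega$, with $r\in\R$, $\omega=(\cos\vartheta,\sin\vartheta)$ and $|\vartheta|<\pi/2$. Let $h\in C_c^\infty((t_*,T))$ and $f\in C_c^\infty(\{|\vartheta|<\pi/2\})$ be cubes of nonnegative smooth functions. Put
\[
b_\infty=|r|^{-1/2}h(t)f(\omega),\qquad\theta_N=Nr-N^2t-\tfrac\pi4\operatorname{sgn}r.
\]

\begin{lemma}\label{lem:beam}
For large $N$ there is a Lipschitz function $b_N$ on $[0,T]\times\R^2$, vanishing for $|r|>2NT$, with the following properties. The constants do not depend on $N$.
\begin{enumerate}
\item[(i)] $|b_N|\lesssim|r|^{-1/2}$, and $|b_N|\lesssim N^{-1/2}$ for $t\le t_*$.
\item[(ii)] $b_N-e^{i\theta_N}b_\infty\to0$ almost everywhere.
\item[(iii)] $|(i\pt_t+\Delta)b_N+\one_{t>t_*}g(b_N)|\lesssim|r|^{-3/4}\jp r^{-1}$.
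\item[(iv)] $\|b_N\|_{L^\infty_TH^{-s}}\to0$ for every $s>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The outer region $|r|\ge1$.} Let $\tau=t-r/(2N)$, $p=h(\tau)f(\omega)$ and $\ell=\max(t,t_*)-\tau$. Define
\[
P=p^{1+2i\lambda\ell}\exp\bigl(i\lambda\ell(1-\log|2N\ell|)\bigr),\qquad b_{\rm out}=|r|^{-1/2}e^{i\theta_N}P,
\]
with $P=0$ where $p=0$. On the support of $p$ we have $|r|\le2NT$. For $t\ge t_*$ we have $2N\ell=r$. For $t\le t_*$ we have $|\ell|\sim1$ and $|r|\sim N$ on the support.

Since $p$ is the cube of a nonnegative smooth function, $p^{1+2i\lambda\ell}$ is a $C^2$ function of $(\tau,\vartheta,\ell)$. Hence
\[
|P|+|\pt_\vartheta P|+|\pt_\vartheta^2P|\lesssim1,\quad
|\pt_rP|\lesssim\frac{\log(2+|r|)}N,\quad
|\pt_r^2P|\lesssim\frac{\log^2(2+|r|)}{r^2}.
\]
The operator $\pt_t+2N\pt_r$ sends $\tau$ to $0$ and $\ell$ to $\one_{t>t_*}$. So
\[
i(\pt_t+2N\pt_r)P+\one_{t>t_*}\lambda P\log(p^2/|r|)=0.
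\]
Writing the Laplacian in polar coordinates, we obtain
\[
(i\pt_t+\Delta)b_{\rm out}+\one_{t>t_*}g(b_{\rm out})
=|r|^{-1/2}e^{i\theta_N}\bigl(\pt_r^2P+r^{-2}(\pt_\vartheta^2+\tfrac14)P\bigr)=O(|r|^{-7/4}).
\]

\emph{The inner region $|r|\le2$.} Define
\[
b_{\rm in}=e^{-iN^2t}h(t)\Bigl(\frac N{2\pi}\Bigr)^{1/2}\int_{\mathbb S^1}e^{iN(y-c)\cdot\omega'}f(\omega')\,d\omega'.
\]
Then $\Delta b_{\rm in}=-N^2b_{\rm in}$. By stationary phase \cite[Chapter VIII]{St93}, for smooth $F$ and $|\xi|\ge1$,
\[
\int_{\mathbb S^1}e^{i\xi\cdot\omega'}F(\omega')\,d\omega'
=\Bigl(\frac{2\pi}{|\xi|}\Bigr)^{1/2}\sum_\pm e^{\pm i(|\xi|-\pi/4)}F\Bigl(\pm\frac\xi{|\xi|}\Bigr)+O(|\xi|^{-3/2}).
\]
With the trivial bound for $|\xi|\le1$, this gives $|b_{\rm in}|+|(i\pt_t+\Delta)b_{\rm in}|\lesssim|r|^{-1/2}$. It also gives $b_{\rm in}-e^{i\theta_N}b_\infty\to0$ for $r\ne0$.

On $1\le|r|\le2$ we have $P=h(t)f(\omega)+O(1/N)$. The expansion with $F=f$ and with $F=\omega'f$ therefore yields
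\begin{equation}\label{match}
N|b_{\rm in}-b_{\rm out}|+|\nabla(b_{\rm in}-b_{\rm out})|\lesssim1,\qquad1\le|r|\le2.
\end{equation}

\emph{Gluing.} Let $b_N=\zeta b_{\rm in}+(1-\zeta)b_{\rm out}$. Here $\zeta$ is a smooth cutoff, equal to $1$ for $|r|\le1$ and to $0$ for $|r|\ge2$. Properties (i) and (ii) follow from the formulas. Property (iii) follows from \eqref{match} and the bound $|g(b_N)|\lesssim|r|^{-3/4}$ on $|r|\le2$.

For (iv), $\zeta b_{\rm in}=-N^{-2}\zeta\Delta b_{\rm in}$ is $O(1)$ in $L^2$ and $O(N^{-2})$ in $H^{-2}$. The outer part has the form $e^{iNr}v$, with $\|v\|_{H^1}\lesssim N^{1/2}$ and $v$ supported in $|r|\ge1$. The identity $e^{iNr}=(iN)^{-1}\omega\cdot\nabla e^{iNr}$ shows that it is $O(N^{-1/2})$ in $H^{-1}$. Interpolation gives (iv).
\end{proof}

\subsection{Proof of non-uniqueness}
In the construction below, the $j$-th beam starts out even in $z$. It is then steered as if a wave of amplitude $A_j$ were passing over it. The next beam supplies this wave.

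\begin{proof}[Proof of Theorem \ref{thm:NU}]
Write $x=(y,z)\in\R^2\times\R^{d-2}$ and $\check u(t,y,z)=u(t,y,-z)$. Let $\eps\in(0,1)$ and $\eps_j=2^{-j}\eps$. Let $s_j\in(1/2,1)$ decrease to $1/2$.

For $j\ge1$ we construct functions $V_j$, numbers $a_j>0$, $R_j\ge1$ and $t_j\in(0,T)$, and Gaussian solutions $\Gamma_{j+1}(t,z)$ of unit norm. Set
\[
U_j=V_1+\dots+V_j,\qquad A_j=a_j|\Gamma_{j+1}|\one_{t\le t_j},\qquad D_j=\cE(U_j)+G(U_j,A_j).
\]
We require the following, where $C_s$ is the absolute-type constant in \eqref{cost} below, depending only on $s$.
\begin{enumerate}
\item[(a)] $U_j$ is Lipschitz, vanishes for $|y|\ge R_j$, and has Gaussian decay in $z$. The function $V_j(0)$ is even in $z$, and $|V_j(0)|\le A_j(0)$.
\item[(b)] $D_j-D_{j-1}$ is $\eps_j$-small.
\item[(c)] $\|A_j\|_{L^\infty}+\|V_j\|_{L^\infty_TH^{-s_j}}\le\eps_j$, and $C_{s_{j+1}}Ta_j^2R_j^{2-2s_{j+1}}<\eps_{j+1}^2$.
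\item[(d)] $\|V_j\|_{Y^{s_j}_T}\le\eps_j$ if $j\ge2$.
\end{enumerate}
We start from $U_0=0$, $a_0=R_0=1$, $t_0=T$, and a Gaussian solution $\Gamma_1$ of unit norm centred at a fixed point $z_0\ne0$. Then $D_0=0$. Suppose that stage $j-1$ is complete, and write $U=U_{j-1}$.

\emph{Step 1: the limiting amplitude.} Fix $f_0$, the cube of a smooth function, with $0\le f_0\le1$, $f_0=1$ on $[-2,2]$, and support in $[-3,3]$. For $L\ge6R_{j-1}$ take
\[
c=(-L,0),\qquad f(\omega)=a_{j-1}L^{1/2}f_0(L\vartheta/R_{j-1}).
\]
Let $h\in C_c^\infty((0,t_{j-1}))$ be the cube of a smooth function, with $0\le h\le1$ and $h\not\equiv0$. Put $A=b_\infty|\Gamma_j|$.

As $L\to\infty$, we have $|r|^{-1/2}f(\omega)\to a_{j-1}$ uniformly on $|y|\le R_{j-1}$. By Lemma \ref{lem:G} and dominated convergence, we can fix $L$ large and $h$ close to $\one_{(0,t_{j-1})}$ so that
\begin{equation}\label{approx}
\|G(U,A)-G(U,A_{j-1})\|_{L^1_TL^2}\le\eps_j/2.
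\end{equation}
When $j=1$ the left side vanishes. In that case we choose $L$ and $h$ independently of $\eps$.

The line $\{c+r\omega:r\in\R\}$ has distance $L|\sin\vartheta|$ from the origin, and $dy=|r|\,dr\,d\vartheta$. So, for $1/2<s<1$,
\begin{equation}\label{cost}
\int_{\R^2}\frac{f(\omega)^2}{|r|}\jp y^{-2s}dy\lesssim_s\int f^2\jp{L\sin\vartheta}^{1-2s}d\vartheta,
\quad\text{hence}\quad
\int_{\R^2}\frac{f(\omega)^2}{|r|}\jp y^{-2s}dy\le C_sa_{j-1}^2R_{j-1}^{2-2s}.
\end{equation}
The constant $C_s$ does not depend on $L$.

\emph{Step 2: the new beam.} Fix $t_j>0$ to the left of the support of $h$. Lemma \ref{lem:steer}, with $\Gamma=\Gamma_j$ and $t_*=t_j$, gives $\gamma$ and $\Gamma_{j+1}:=\tilde\Gamma$. Lemma \ref{lem:beam} gives $b_N$. There is a constant $C_*$, independent of $N$, such that $|b_N\gamma|\le C_*N^{-1/2}|\Gamma_{j+1}|$ for $t\le t_j$. Put
\[
a=C_*N^{-1/2},\qquad A^N=a|\Gamma_{j+1}|\one_{t\le t_j},\qquad
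V^N=b_N\gamma\,e^{i\lambda(\log a^2+1)\min(t-t_j,0)}.
\]
We will take $V_j=V^N$, $a_j=a$ and $R_j=R_{j-1}+L+2NT+1$, for one large $N$. Then (a) holds.

For $t>t_j$ we have $\cE(V^N)=\gamma\,\bigl((i\pt_t+\Delta_y)b_N+g(b_N)\bigr)$, by the tensor product property. For $t<t_j$ we have $|V^N|\le A^N$. So \eqref{mean} gives
\[
g(V^N)+G(V^N,A^N)=\lambda V^N\bigl(\log a^2+1+\log|\Gamma_{j+1}|^2\bigr).
\]
This cancels the terms produced by $(i\pt_t+\Delta_z)\gamma$ and by the exponential factor. In both time ranges, Lemma \ref{lem:beam}(iii) therefore yields
\begin{equation}\label{self}
|\cE(V^N)+G(V^N,A^N)|\lesssim|r|^{-3/4}\jp r^{-1}|\gamma|.
\end{equation}

\emph{Step 3: the error.} Let
\begin{align*}
F_N&=\cE(U+V^N)+G(U+V^N,A^N)-\cE(U)-G(U,A)\\
&=\bigl[\cE(V^N)+G(V^N,A^N)\bigr]+\bigl[Q(U,V^N)-G(U,A)\bigr]\\
&\qquad+\bigl[G(U+V^N,A^N)-G(V^N,A^N)\bigr].
\end{align*}
The last bracket vanishes for $t>t_j$. By \eqref{self}, \eqref{Q} and Lemma \ref{lem:G},
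\[
|F_N|\lesssim|r|^{-3/4}\jp r^{-1}|\gamma|+|U|^{1/2}(1+|r|^{-1/4}).
\]
The right side is a fixed function in $L^2((0,T)\times\R^d)$.

Next we check that $F_N\to0$ in $\cD'$. By Lemma \ref{lem:beam}, $V^N-e^{i\theta_N}b_\infty\Gamma_j\to0$ almost everywhere, and this difference is $O(|r|^{-1/2})$. The Riemann--Lebesgue lemma in $t$ shows that $\int\phi\,e^{ik\theta_N}dt\,dx\to0$ for every $\phi\in L^1$ and every integer $k\ne0$. Approximating the function $\theta\mapsto g(U+e^{i\theta}b_\infty\Gamma_j)$ by its Fej\'er sums, we conclude that
\[
V^N\to0,\qquad g(U+V^N)\to g(U)+G(U,A)\qquad\text{in }\cD'.
\]
Moreover $G(U+V^N,A^N)\to0$ in $L^1_{\rm loc}$, because $A^N\to0$ uniformly. Thus $F_N\to0$ in $\cD'$.

By Lemma \ref{lem:osc}, $F_N$ is $\eps_j/2$-small for large $N$. Since
\[
D_j-D_{j-1}=F_N+G(U,A)-G(U,A_{j-1}),
\]
property (b) follows from \eqref{approx}.

\emph{Step 4: the size of the beam.} We have $\|V^N(t)\|_{H^{-s}(\R^d)}\le\|b_N(t)\|_{H^{-s}(\R^2)}$. Also, for $s>1/2$,
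\[
a^2R_j^{2-2s}=O(N^{1-2s})\to0.
\]
Together with Lemma \ref{lem:beam}(iv), this gives (c) for large $N$.

For $s>1/2$ the function $|r|^{-1}\jp y^{-2s}$ is integrable on $\R^2$. So dominated convergence and \eqref{cost} give
\[
\limsup_{N\to\infty}\|V^N\|^2_{Y^{s_j}_T}\le\int_0^T\!\!\int_{\R^2}b_\infty^2\jp y^{-2s_j}dy\,dt\le C_{s_j}Ta_{j-1}^2R_{j-1}^{2-2s_j}.
\]
If $j\ge2$, this is less than $\eps_j^2$ by (c) at stage $j-1$. Hence (d) holds for large $N$.

If $j=1$, dominated convergence shows that $\|V^N\|_{Y^1_T}$ tends to $\|b_\infty\Gamma_1\|_{Y^1_T}$. Likewise $\|V^N-\check V^N\|_{Y^1_T}$ tends to $\|b_\infty(\Gamma_1-\check\Gamma_1)\|_{Y^1_T}$, which is positive because $z_0\ne0$. So we can arrange that
\begin{equation}\label{first}
\|V_1\|_{Y^1_T}\le K_0,\qquad\|V_1-\check V_1\|_{Y^1_T}\ge c_0>0,
\end{equation}
with $K_0$ and $c_0$ independent of $\eps$. This completes the induction.

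\emph{Step 5: conclusion.} By (c) and (d), the series $U_\infty=\sum_jV_j$ converges in $Y^s_T\cap C([0,T],H^{-s})$ for every $s>1/2$. By (a) and (c), the series $u_0:=U_\infty(0)$ converges uniformly. So $u_0$ is continuous, tends to zero at infinity, and is even in $z$.

As $j\to\infty$, we have $g(U_j)\to g(U_\infty)$ and $G(U_j,A_j)\to0$ in $L^1_{\rm loc}$. Thus $D_j\to\cE(U_\infty)$ in $\cD'$. Summing (b), we find that $\cE(U_\infty)$ is $\eps$-small. Also $\|U_\infty\|_{Y^1_T}\le K_0+1$.

Lemma \ref{lem:correct} gives a weak solution $u$ with datum $u_0$ and $\|u-U_\infty\|_{L^\infty_TL^2}\le C\eps^{1/2}$, where $C$ does not depend on $\eps$. In particular, $u$ lies in the class stated in the theorem. By \eqref{first} and (d),
\[
\|u-\check u\|_{Y^1_T}\ge c_0-2\eps-2CT^{1/2}\eps^{1/2},
\]
which is positive for small $\eps$. The function $\check u$ is a weak solution in the same class with the same datum $u_0$, and $\check u\ne u$.
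\end{proof}

\end{document}
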